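\documentclass[12pt]{article}

\title{Hamiltonian energy levels with prescribed growth of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\op}{\operatorname}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\setcounter{tocdepth}{2}

\maketitle

\begin{abstract}
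We prove that on a compact regular energy level of a smooth Hamiltonian on $\R^4$, the number of simple periodic orbits can grow at any prescribed rate as a function of the period. In particular, there are smooth three-spheres in $\R^4$ with infinitely many closed characteristics and arbitrarily slow growth. Thus the alternative ``finitely many orbits or at least quadratic growth'', conjectured for Reeb flows, does not extend to three-dimensional energy levels. This answers a question of Albach-Hryniewicz-Oancea. The same result holds in $\R^{2d}$ for every $d\ge 2$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}

Conservative dynamical systems in low dimensions tend to have either very few periodic orbits or a great many. By Franks \cite{franks}, an area- and orientation-preserving diffeomorphism of $S^2$ has two or infinitely many periodic points. The analogous statement for Reeb flows on closed connected three-manifolds was established under various hypotheses in \cite{hwz,cdr,cghhl}; see also the recent preprint \cite{toi}. When there are infinitely many orbits, one expects a twist mechanism to supply an orbit for each rational number in some interval, and hence about $T^2$ orbits of period at most $T$. Albach \cite{albach} obtained this growth exponent for reversible Finsler metrics on $S^2$ and for symplectic diffeomorphisms of $S^2$ with infinitely many periodic points. It is conjectured to hold for every three-dimensional Reeb flow with infinitely many orbits. Albach-Hryniewicz-Oancea \cite{aho} ask whether the same alternative is valid on every compact regular energy level of dimension three, and they propose to investigate it in all dimensions.

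Our purpose here is to show that for energy levels the answer is no, in every dimension starting from three. In fact there is no restriction on the growth at all: the counting function can be prescribed up to a bounded error. The examples are $C^\infty$ spheres in $\R^{2d}$ which agree with an ellipsoid outside a small ball.

The closest earlier work is the theory of plugs, which began with Wilson \cite{wilson} and Schweitzer \cite{schweitzer}. Volume-preserving plugs were constructed by G.~Kuperberg \cite{kuperberg}, and Hamiltonian ones by Ginzburg \cite{ginzburg}, Herman \cite{herman}, Cieliebak \cite{cieliebak} and Ginzburg-G\"urel \cite{gg}. These are used to create or destroy finitely many periodic orbits. One cannot get infinitely many by inserting smaller and smaller copies of a fixed plug, since the resulting hypersurfaces do not converge smoothly. Without a conservation law, Windsor \cite{windsor} showed that arbitrary numbers of periodic orbits of each period occur for smooth diffeomorphisms of the torus. In the area-preserving setting, arbitrarily fast growth is known to be abundant \cite{asaoka}; the difficulty is to make the growth slow.

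We put all of the new orbits into a single plug, where they accumulate on a homoclinic loop. The main ingredient is an area-preserving map of the infinite cylinder with nonzero flux. This map has a Lyapunov function, so the Poincar\'e-Birkhoff theorem does not apply to it, and we are free to decide which orbits near the loop are periodic. (The fact that a homoclinic tangency need not produce a horseshoe goes back to Gavrilov-Shilnikov \cite{gs}.) The suspension of this map is an explicit compactly supported deformation of a hyperplane in $T^2\times\R^2$. We turn it into a plug by Wilson's mirror construction. To fit the plug into a Darboux chart, we use Schweitzer's immersion of a punctured torus, and separate its two sheets by the lifting map from symplectic folding, cf.\ \cite{schlenk,guth}.

\subsection{Energy levels}

We begin by fixing conventions. All functions and manifolds are $C^\infty$.

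Let $(M,\omega)$ be a symplectic manifold. The {\em Hamiltonian vector field\/} of $F:M\to\R$ is defined by $\omega(X_F,\cdot)=-dF$. A {\em compact regular energy level\/} is a nonempty compact set $\Sigma=F^{-1}(0)$ on which $dF$ does not vanish. The vector field $X_F$ is tangent to $\Sigma$ and spans the {\em characteristic line field\/} $\op{Ker}(\omega|_\Sigma)$. If $a$ is a positive function on $M$, then
\begin{equation}
\label{eqn:timechange}
X_{aF}=aX_F \quad \mbox{along $\Sigma$.}
\end{equation}
So every time change of the flow on $\Sigma$ is again generated by a Hamiltonian.

By a {\em periodic orbit\/} we always mean a simple one, regarded as an embedded circle, and its {\em period\/} is the minimal period. Let $P(T)\in\Z^{\ge 0}\cup\{\infty\}$ denote the number of periodic orbits on $\Sigma$ with period at most $T$. Changing $F$ while keeping $\Sigma$ fixed changes all periods by bounded factors. Consequently the exponent in the following question depends only on $\Sigma$.

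\begin{question}
\label{q:aho}
\cite{aho}
Let $\Sigma$ be a compact regular energy level of dimension three with infinitely many periodic orbits. Is it true that
\[
\liminf_{T\to\infty}\frac{\log P(T)}{\log T}\ge 2\;?
\]
\end{question}

\begin{example}
\label{ex:ellipsoid}
If $a_1,\ldots,a_d>0$ have pairwise irrational ratios, then the ellipsoid $\sum_i\pi|z_i|^2/a_i=1$ in $\C^d=\R^{2d}$ is a compact regular energy level with exactly $d$ periodic orbits, one on each coordinate axis.
\end{example}

\subsection{The main result}

We will prove the following:

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be a compact regular energy level in a symplectic manifold $(M,\omega)$ of dimension $2d\ge 4$, with exactly $r<\infty$ periodic orbits. Let $U\subset M$ be an open set which meets $\Sigma$, and let $m_1,m_2,\ldots$ be any nonnegative integers. Then there is a function $F':M\to\R$ such that:
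\begin{description}
\item{(a)}
$\Sigma'=(F')^{-1}(0)$ is a compact regular energy level, and it is the image of $\Sigma$ under a smooth isotopy supported in $U$.
\item{(b)}
On $\Sigma'$, the vector field $X_{F'}$ has exactly $r+2+2m_1$ periodic orbits of period $1$, exactly $2m_n$ periodic orbits of period $n$ for each integer $n\ge 2$, and no other periodic orbits.
\end{description}
\end{theorem}

\begin{corollary}
\label{cor:growth}
Let $d\ge 2$, and let $N:\Z^{>0}\to[0,\infty)$ be nondecreasing. Then there is a compact regular energy level in $\R^{2d}$, diffeomorphic to $S^{2d-1}$, such that
\[
N(n)\le P(n)\le N(n)+d+2 \quad \mbox{for all $n\in\Z^{>0}$.}
\]
In particular, Question~\ref{q:aho} has a negative answer, even for three-spheres in $\R^4$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to Example~\ref{ex:ellipsoid}, with $m_1+\cdots+m_n=\floor{N(n)/2}$. Then $P(n)=d+2+2\floor{N(n)/2}$. For the last assertion take $d=2$ and $N(n)=\log n$. There are then infinitely many periodic orbits, and $\log P(T)/\log T\to 0$.
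\end{proof}

\begin{remark}[\bf other three-manifolds]
By \cite{kuperberg}, every closed oriented three-manifold $Y$ carries a smooth nonvanishing vector field $X$ which preserves a volume form $\mu$ and has finitely many periodic orbits. If $\alpha$ is a $1$-form with $\alpha(X)=1$, then $\mu(X,\cdot,\cdot)+d(s\alpha)$ is symplectic near $\{s=0\}$ in $\R\times Y$, and its characteristic line field on $\{0\}\times Y$ is spanned by $X$. So Theorem~\ref{thm:main} gives arbitrary growth on every such $Y$.
\end{remark}

\begin{remark}[\bf on the scope of the theorem]
\begin{description}
\item{(a)}
The conjecture for Reeb flows is not affected, since our hypersurfaces are not claimed to be of contact type. In \cite{aho} the growth alternative is also considered for symplectic diffeomorphisms of compact surfaces, and it is posed for Hamiltonian diffeomorphisms of closed manifolds in Problems 1--3. We prove nothing about those questions.
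\item{(b)}
The new orbits are all degenerate. Indeed, $\Sigma'$ is the endpoint of a smooth family of hypersurfaces $\Sigma_\lambda$, $0\le\lambda\le 1$, such that for $\lambda<1$ only the original $r$ orbits are present; see Lemma~\ref{lem:insertion}.
\end{description}
\end{remark}

In \S\ref{sec:cylinder} we construct the map of the cylinder and determine its periodic orbits. In \S\ref{sec:plug} we build a plug from it. In \S\ref{sec:proof} we insert the plug into a given energy level and deduce Theorem~\ref{thm:main}.

\section{A family of cylinder maps}
\label{sec:cylinder}

This section is about the cylinder $A=(\R/\Z)\times\R$, with coordinates $(\theta,y)$ and area form $dy\wedge d\theta$. Thus $X_h=h_y\partial_\theta-h_\theta\partial_y$, where subscripts on a function denote partial derivatives. We write $\phi_V^t$ for the time $t$ flow of a vector field $V$, and $|\theta|$ for the distance from $\theta$ to $0$ in $\R/\Z$. Throughout the paper we fix
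\[
\eps=10^{-5},\qquad \delta=\eps^3/2,\qquad s=1-5\eps.
\]

\subsection{A degenerate fixed point with a homoclinic loop}

Choose $\chi:\R/\Z\to[0,1]$ which is supported in $\{|\theta|<\eps\}$ and equals $1$ only at $\theta=0$. Define $h:A\to\R$ by
\[
h(\theta,y)=(1-\chi(\theta))\,y+\chi(\theta)\,y^3.
\]
Then $h_y=1-\chi+3\chi y^2$ is positive except at the point $o=(0,0)$, where $dh=0$. For each $\theta$, the function $h(\theta,\cdot)$ is an increasing bijection of $\R$. Also $h=y$ when $|\theta|\ge\eps$. Since $|h|\ge\min(|y|,|y|^3)$, we have
\begin{equation}
\label{eqn:thin}
|h|\le 2\delta \;\Longrightarrow\; |y|\le\eps.
\end{equation}

The level set $\{h=0\}$ is the circle $\{y=0\}$. It consists of the zero $o$ of $X_h$ and one trajectory which converges to $o$ in both time directions. For $v\neq 0$, the level set $\{h=v\}$ is the graph of a function $y^v(\theta)$, and it is a periodic orbit of $X_h$ with period
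\[
\Pi(v)=\int_{\R/\Z}\frac{d\theta}{h_y(\theta,y^v(\theta))}.
\]

\begin{lemma}
\label{lem:levels}
There are an integer $n_0\ge 2$ and distinct numbers $v_n\in(0,\delta)$ for $n\ge n_0$, such that $\Pi(v_n)=ns$ and $\lim_{n\to\infty}v_n=0$.
\end{lemma}

\begin{proof}
The function $\Pi$ is continuous on $(0,\delta]$. As $v\to 0$ we have $y^v\to 0$, so Fatou's lemma gives
\[
\liminf_{v\to 0}\Pi(v)\ge\int_{\R/\Z}\frac{d\theta}{1-\chi(\theta)}.
\]
The integral diverges because $1-\chi(\theta)=O(\theta^2)$. The intermediate value theorem now provides $v_n$ for all large $n$. These numbers are distinct because their periods are, and they tend to $0$ because $\Pi$ is bounded on compact subsets of $(0,\delta]$.
\end{proof}

Next, choose $\beta:\R\to[-2\delta,2\delta]$ supported in $[-2\delta,2\delta]$ with $\beta(v)=sv$ for $|v|\le\delta$, and put $k=\beta\circ h$. The flow of $X_k$ preserves $h$, and
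\begin{equation}
\label{eqn:step}
\phi^1_{X_k}=\phi^s_{X_h}\quad\mbox{on $\{|h|\le\delta\}$.}
\end{equation}

\subsection{A flow which increases $h$}

The map \eqref{eqn:step} has far too many periodic points. We will compose it with a second map which increases $h$ except on a carefully chosen set.

For the rest of \S\ref{sec:cylinder} and \S\ref{sec:plug}, fix nonnegative integers $\ell_n$ for $n\ge n_0$. Let $I=[7\eps/2,9\eps/2]$, and choose a subset $C_n\subset I$ with exactly $\ell_n$ elements. In the cylinder with coordinates $(\theta,v)$, define the compact set
\[
E=\big([-2\eps,2\eps]\times[-\delta,\delta]\big)\;\cup\;\big(I\times\{0\}\big)\;\cup\;\bigcup_{n\ge n_0}\big(C_n\times\{v_n\}\big).
\]

\begin{lemma}
\label{lem:G}
There is a function $G(\theta,v)$ on $(\R/\Z)\times\R$ such that:
\begin{description}
\item{(a)}
$G$ is supported in $\{|\theta|\le 5\eps,\ |v|\le 2\delta\}$, and $|G|\le 3\eps$.
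\item{(b)}
$G_\theta\le 1$, with equality exactly on $E$.
\item{(c)}
$G_v=0$ on $E$.
\end{description}
\end{lemma}

\begin{proof}
{\em Step 1.\/} We first construct an auxiliary function $g:\R^2\to[0,1]$.

Choose $a:\R\to[0,1/2]$ whose zero set is the closed set $\{0\}\cup\{v_n\mid n\ge n_0\}$. For each $n\ge n_0$, choose $c_n:\R\to[0,1/2]$ whose zero set is $C_n$ and which is constant outside a compact set. Also choose $b_n:\R\to[0,1]$ equal to $1$ near $v_n$, so that the supports of the $b_n$ are compact, pairwise disjoint, and do not contain $0$. If the constants $\kappa_n\in(0,1]$ decrease fast enough, then the series
\[
g(\theta,v)=a(v)+\sum_{n\ge n_0}\kappa_nb_n(v)c_n(\theta)
\]
converges with all derivatives. The zero set of $g$ is the union of $\R\times\{0\}$ and the sets $C_n\times\{v_n\}$. Moreover
\begin{equation}
\label{eqn:rows}
g_v(\theta,v)=0\quad\mbox{for all $\theta$, whenever $v=0$ or $v=v_n$.}
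\end{equation}
For $v=0$ this holds because $g\ge 0$ vanishes there. For $v=v_n$ it holds because $a$ has a minimum at $v_n$ and $b_n$ is constant near $v_n$.

{\em Step 2.\/} We now define $G$. Choose cutoff functions $\psi,\eta_0,\eta_1:\R\to[0,1]$ as follows:
\begin{itemize}
\item
$\psi$ is supported in $(-2\delta,2\delta)$, and $\psi^{-1}(1)=[-\delta,\delta]$.
\item
$\eta_0$ is supported in $(-3\eps,3\eps)$, $\eta_0^{-1}(1)=[-2\eps,2\eps]$, and $\theta\,\eta_0'(\theta)\le 0$.
\item
$\eta_1$ is supported in $(3\eps,5\eps)$, $\eta_1^{-1}(1)=I$, and $(\theta-4\eps)\,\eta_1'(\theta)\le 0$.
\end{itemize}
For $\theta\in[-1/2,1/2]$, put
\[
L(\theta,v)=\int_{4\eps}^\theta(1-g(\tau,v))\,d\tau,\qquad
G(\theta,v)=\psi(v)\big(\eta_0(\theta)\,\theta+\eta_1(\theta)L(\theta,v)\big).
\]
Since $\eta_0$ and $\eta_1$ have disjoint supports and $|L|\le|\theta-4\eps|$, assertion (a) holds.

{\em Step 3.\/} To prove (b) and (c), we compute
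\begin{equation}
\label{eqn:Gtheta}
1-G_\theta=\big(1-\psi\eta_0-\psi\eta_1(1-g)\big)+\big(-\psi\,\theta\,\eta_0'\big)+\big(-\psi\,\eta_1'L\big).
\end{equation}
All three terms on the right are nonnegative; for the last one, note that $(\theta-4\eps)L\ge 0$. The first term vanishes exactly when $\psi\eta_0=1$, or when $\psi\eta_1=1$ and $g=0$. These are precisely the points of $E$. At such a point each cutoff function has the value $0$ or $1$, so $\psi'=\eta_0'=\eta_1'=0$. Thus the other two terms in \eqref{eqn:Gtheta} vanish on $E$, which proves (b). It also follows that on $E$ we have
\[
G_v=-\psi\eta_1\int_{4\eps}^\theta g_v(\tau,v)\,d\tau.
\]
At each point of $E$, either $\eta_1=0$ or \eqref{eqn:rows} applies. This proves (c).
\end{proof}

Define $\Gamma:A\to\R$ by $\Gamma(\theta,y)=G(\theta,h(\theta,y))$, and let
\[
\widetilde{E}=\{(\theta,y)\in A\mid(\theta,h(\theta,y))\in E\}.
\]
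For $\lambda\in[0,1]$, consider the area-preserving vector field
\[
Z_\lambda=\partial_y+\lambda X_\Gamma.
\]
It is complete, because $\Gamma$ has compact support by \eqref{eqn:thin}.

\begin{lemma}
\label{lem:lyapunov}
Let $\lambda\in[0,1]$ and $u\in A$.
\begin{description}
\item{(a)}
If $\lambda=1$ and $u\in\widetilde{E}$, then $Z_\lambda(u)=0$.
\item{(b)}
In all other cases, $h(\phi^1_{Z_\lambda}(u))>h(u)$.
\end{description}
\end{lemma}

\begin{proof}
By the chain rule,
\[
Z_\lambda=\lambda G_vh_y\,\partial_\theta+(1-\lambda G_\theta-\lambda G_vh_\theta)\,\partial_y,
\]
where the derivatives of $G$ are evaluated at $(\theta,h(\theta,y))$. Assertion (a) is now immediate from Lemma~\ref{lem:G}(b),(c). We also obtain
\[
dh(Z_\lambda)=h_y\,(1-\lambda G_\theta)\ge 0.
\]
If $\lambda=1$ and $u\notin\widetilde{E}$, then $u\neq o$ and $G_\theta<1$ at $u$, so $dh(Z_1)>0$ at $u$. If $\lambda<1$, then $1-\lambda G_\theta\ge 1-\lambda>0$, so $dh(Z_\lambda)>0$ on $A\setminus\{o\}$; and no trajectory stays at $o$, since $Z_\lambda(o)=(1-\lambda)\partial_y$. Either way (b) follows.
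\end{proof}

\subsection{The periodic orbits}

Define area-preserving diffeomorphisms of $A$ by
\[
f_\lambda=\phi^1_{Z_\lambda}\circ\phi^1_{\lambda X_k},\qquad 0\le\lambda\le 1.
\]

\begin{proposition}
\label{prop:cylinder}
\begin{description}
\item{(a)}
If $\lambda<1$, then $f_\lambda$ has no periodic points.
\item{(b)}
The periodic orbits of $f_1$ are the fixed point $o$ and, for each $n\ge n_0$, exactly $\ell_n$ orbits of period $n$. The latter lie in $\{h=v_n\}$.
\item{(c)}
$Z_1$ vanishes at every periodic point of $f_1$.
\end{description}
\end{proposition}

\begin{proof}
The map $\phi^1_{\lambda X_k}$ preserves $h$. By Lemma~\ref{lem:lyapunov}, the function $h$ is therefore nondecreasing along orbits of $f_\lambda$, and strictly increasing if $\lambda<1$. This proves (a).

Along a periodic orbit of $f_1$, the function $h$ must be constant. By Lemma~\ref{lem:lyapunov} again, each application of $\phi^1_{Z_1}$ along this orbit takes place at a point of $\widetilde{E}$, and fixes that point. This proves (c). Since $\widetilde{E}\subset\{|h|\le\delta\}$, it also shows, using \eqref{eqn:step}, that the periodic orbits of $f_1$ are exactly the periodic orbits of $\phi^s_{X_h}$ which are contained in $\widetilde{E}$.

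On the level $\{h=0\}$, the only periodic point of $\phi^s_{X_h}$ is $o$, which lies in $\widetilde{E}$.

Now let $0<|v|\le\delta$. Use the flow of $X_h$ to identify $\{h=v\}$ with $\R/\Pi(v)\Z$. Since $X_h=\partial_\theta$ when $|\theta|\ge\eps$, we can arrange that the parameter equals $\theta$ on the arc $\eps\le\theta\le 1-\eps$. Then $\phi^s_{X_h}$ is the rotation by $s$. The open arc $J=(2\eps,1-2\eps)$ has length $1-4\eps>s$, so every orbit of this rotation meets $J$. The complement of $J$ is the arc $[1-2\eps,\Pi(v)+2\eps]$, on which $|\theta|\le 2\eps$, so it is contained in $\widetilde{E}$. On the other hand, $J\cap\widetilde{E}$ equals $C_n$ if $v=v_n$, and is empty if $v$ is not one of the $v_n$. Thus an orbit in $\widetilde{E}\cap\{h=v\}$ can exist only if $v=v_n$ for some $n$, and it must then pass through a point of $C_n$.

Conversely, let $v=v_n$ and $\theta_0\in C_n$. Since $\Pi(v_n)=ns$, the point $\theta_0$ has period $n$. For $1\le j\le n-1$ we have
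\[
1-2\eps=3\eps+s\;\le\;\theta_0+js\;\le\;5\eps+\Pi(v_n)-s\;\le\;\Pi(v_n)+2\eps.
\]
So all other points of its orbit lie outside $J$. Hence this orbit is contained in $\widetilde{E}$, and different points of $C_n$ give different orbits. This proves (b).
\end{proof}

\section{Constructing the plug}
\label{sec:plug}

In this section we work in
\[
W=T^2\times\C^{d-2}\times\R^2,\qquad \omega_W=dq_2\wedge dq_1+\omega_0+dp\wedge dt.
\]
Here $q=(q_1,q_2)\in T^2=(\R/\Z)^2$, $z\in\C^{d-2}$ with its standard form $\omega_0$, and $(t,p)\in\R^2$. When $d=2$ the middle factor is a point. The hypersurface $\{p=0\}$ has characteristic vector field $X_p=\partial_t$.

For $0<c<1/2$, let
\[
S_c=\{q\in T^2\mid |q_1|<c\mbox{ or }|q_2|<c\}.
\]
This is a punctured torus, formed by two annuli which meet in a square. Our plug will be supported in the {\em box\/}
\[
\B=\overline{S_{1/8}}\times\{|z|\le 1\}\times[-6,6]\times[-10\eps,10\eps]\subset W.
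\]

\subsection{Suspension}

We first realize the maps $f_\lambda$ as return maps on hypersurfaces in $W$.

\begin{lemma}
\label{lem:suspension}
There is a smooth family of properly embedded hypersurfaces $Y_\lambda\subset W$, $0\le\lambda\le 1$, with $Y_0=\{p=0\}$, together with vector fields $V_\lambda$ spanning their characteristic line fields, such that:
\begin{description}
\item{(a)}
Outside a fixed compact subset $K$ of $\op{int}(\B)\cap\{-5<t<-1\}$, we have $Y_\lambda=\{p=0\}$ and $V_\lambda=\partial_t$.
\item{(b)}
If $\lambda<1$, then $V_\lambda$ has no periodic orbits.
\item{(c)}
The periodic orbits of $V_1$ consist of one orbit of period $1$, and $\ell_n$ orbits of period $n$ for each $n\ge n_0$.
\item{(d)}
Each orbit of period $n\ge n_0$ in (c) has a neighborhood which meets no other periodic orbit.
\end{description}
\end{lemma}

\begin{proof}
{\em Step 1.\/} We introduce new coordinates on $W$.

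Choose functions $w_1,w_2:\R/\Z\to[0,3]$ with integral $1$, supported in $(0,1/2)$ and $(1/2,1)$ respectively. Let $\sigma(x)=\int_0^xw_2$. Then $\sigma$ descends to a map $\R/\Z\to\R/\Z$, while $x-\sigma(x)$ descends to a real-valued function on $\R/\Z$ with absolute value at most $1$. For $x,\theta\in\R/\Z$ and $\xi,y\in\R$, put
\begin{equation}
\label{eqn:coordinates}
q_1=\sigma(x)-y,\qquad q_2=\theta+\xi,\qquad t=x-\sigma(x)+y-3,\qquad p=\xi.
\end{equation}
This is a global change of coordinates on $T^2\times\R^2$. Indeed, one recovers $\xi=p$, $\theta=q_2-p$ and $x=q_1+t+3$, and then $y$ from the formula for $t$. Substituting \eqref{eqn:coordinates} gives
\begin{equation}
\label{eqn:twisted}
\omega_W=d\xi\wedge dx+dy\wedge d\theta-w_2(x)\,dx\wedge d\theta+\omega_0.
\end{equation}

{\em Step 2.\/} We define the hypersurfaces and find their periodic orbits.

Let $\zeta:\C^{d-2}\to[0,1]$ be a smooth function of $|z|^2$ which equals $1$ only at $z=0$ and vanishes for $|z|\ge 1/2$. Put
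\[
H(x,\theta,y)=w_1(x)\,k(\theta,y)+w_2(x)\,\Gamma(\theta,y),\qquad F_\lambda=\xi+\lambda\,\zeta(z)H(x,\theta,y).
\]
Let $Y_\lambda=F_\lambda^{-1}(0)$, and let $V_\lambda$ be the restriction of $X_{F_\lambda}$ to $Y_\lambda$. The hypersurface $Y_\lambda$ is a graph, on which $(x,\theta,y,z)$ are global coordinates. The function $|z|^2$ Poisson commutes with $F_\lambda$, so $|z|$ and $\nu=\lambda\zeta(z)$ are constant along trajectories. By \eqref{eqn:twisted}, the remaining equations of motion are
\[
\dot{x}=1,\qquad \dot\theta=\nu H_y,\qquad \dot{y}=w_2(x)-\nu H_\theta.
\]
In other words, $(\theta,y)$ follows the vector field $w_1(x)\,\nu X_k+w_2(x)\,Z_\nu$. So the return map to $\{x=0\}$ has return time $1$, and acts on $(\theta,y)$ by $f_\nu$. By Proposition~\ref{prop:cylinder}(a), a periodic orbit must have $\nu=1$, which means that $\lambda=1$ and $z=0$. This proves (b), and then (c) follows from Proposition~\ref{prop:cylinder}(b).

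By Proposition~\ref{prop:cylinder}(c), the function $h(\theta,y)$ is constant along each periodic orbit of $V_1$. Its value is $0$ on the orbit of period $1$, and $v_n$ on the orbits of period $n$. Each $v_n$ is isolated among these values and is taken on only finitely many orbits. This proves (d).

{\em Step 3.\/} It remains to locate the region where $Y_\lambda$ is not flat.

Let $K$ be the compact set of points with $(x,\theta,y)\in\op{supp}(H)$, $|z|\le 1/2$, and $\xi$ between $0$ and $-H(x,\theta,y)$. Outside $K$ we have $Y_\lambda=\{p=0\}$ and $V_\lambda=X_p=\partial_t$. On $K$ we have $|y|\le\eps$ by \eqref{eqn:thin}, so $-5<t<-1$. Since $|k|$ and $|\Gamma|$ are at most $3\eps$, we also have $|p|\le 9\eps$ on $K$. Finally, a point of $K$ is of one of two kinds:
\begin{itemize}
\item
$x\in\op{supp}(w_1)$. Then $\sigma(x)=0$ in $\R/\Z$, so $|q_1|=|y|\le\eps$.
\item
$x\in\op{supp}(w_2)$ and $|\theta|\le 5\eps$. Then $|q_2|\le 5\eps+9\eps=14\eps$.
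\end{itemize}
In both cases $q\in S_{1/8}$. This proves (a).
\end{proof}

\subsection{Matching the ends}

A trajectory which crosses $K$ will in general come out with different coordinates $(q,z)$. We cancel this displacement with a mirror image, using the symplectic involution
\[
\iota(q,z,t,p)=(q,z,-t,-p).
\]
Define a hypersurface $\widehat{Y}_\lambda\subset W$ and a vector field $\widehat{V}_\lambda$ on it by
\[
(\widehat{Y}_\lambda,\widehat{V}_\lambda)=\left\{\begin{array}{cl}(Y_\lambda,V_\lambda) & \mbox{where $t\le 0$,}\\ (\iota(Y_\lambda),-\iota_*V_\lambda) & \mbox{where $t\ge 0$.}\end{array}\right.
\]
Both pairs equal $(\{p=0\},\partial_t)$ where $|t|\le 1$, so $\widehat{Y}_\lambda$ and $\widehat{V}_\lambda$ are smooth. Since $\iota$ is symplectic, $\widehat{V}_\lambda$ spans the characteristic line field of $\widehat{Y}_\lambda$. Outside the compact set $K\cup\iota(K)\subset\op{int}(\B)$, we have $\widehat{Y}_\lambda=\{p=0\}$ and $\widehat{V}_\lambda=\partial_t$.

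\begin{lemma}
\label{lem:plug}
\begin{description}
\item{(a)}
If a trajectory of $\widehat{V}_\lambda$ enters $\B$ at $(q,z,-6,0)$ and later leaves $\B$, then it leaves at $(q,z,6,0)$.
\item{(b)}
The periodic orbits of $\widehat{V}_\lambda$ are those of $V_\lambda$ and their images under $\iota$. The former lie in $\op{int}(\B)\cap\{t<-1\}$, and $\iota$ preserves periods.
\end{description}
\end{lemma}

\begin{proof}
(a)
Near $\partial\B$ the vector field is $\partial_t$, and $\widehat{Y}_\lambda$ does not meet the faces $p=\pm10\eps$. So the trajectory can leave only through the face $t=6$, and must first cross $\{t=0\}$. Parametrize it as $\gamma(\tau)$ with $t(\gamma(0))=0$. The involution $\iota$ fixes $\gamma(0)$ and satisfies $\iota_*\widehat{V}_\lambda=-\widehat{V}_\lambda$. Hence $\gamma(\tau)=\iota(\gamma(-\tau))$, and $\gamma$ passes through $\iota(q,z,-6,0)=(q,z,6,0)$. In the region $t\ge 6$ it moves by $\partial_t$, so this is where it leaves.

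(b)
For both $V_\lambda$ and $\widehat{V}_\lambda$, the slab $|t|\le 1$ can be crossed only in the direction of increasing $t$, so no periodic orbit meets it. Moreover $V_\lambda=\partial_t$ where $t\ge -1$, so the periodic orbits of $V_\lambda$ lie in $\{t<-1\}$. This gives the stated list. A periodic orbit of $V_\lambda$ cannot reach $\{t\le -5\}$ either, nor can it meet a line $\{(q,z)\}\times\R\times\{0\}$ which misses $K$. Since $|p|\le 9\eps$ on $Y_\lambda$, it lies in $\op{int}(\B)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

To finish, we need to place the box $\B$ along the given energy level, and then adjust finitely many periods.

\subsection{Embedding the box}

Give $\R^2\times\C^{d-2}\times\R^2$ the standard product symplectic form, and continue to write $(t,p)$ for the coordinates on the last factor.

\begin{lemma}
\label{lem:embedding}
There is a symplectic embedding $\Phi$ of a neighborhood of $\B$ into $\R^2\times\C^{d-2}\times\R^2$ such that $p\circ\Phi=p$ and $\Phi_*\partial_t=\partial_t$.
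\end{lemma}

\begin{proof}
{\em Step 1.\/} We immerse the punctured torus in the plane.

In $S_{1/5}$, consider the disjoint open squares
\[
Q_1=\{|q_1-1/2|<1/5,\ |q_2|<1/5\},\qquad Q_2=\{|q_1|<1/5,\ |q_2-1/2|<1/5\}.
\]
Identify $Q_2$ with $Q_1$ by the map $q\mapsto(1/2-q_1,1/2-q_2)$, which preserves $dq_2\wedge dq_1$. The quotient of $S_{1/5}$ is a surface $S'$ with an area form. It is the union of two embedded annuli which meet in two squares, and their core circles cross in these squares with opposite signs. Therefore $S'$ is diffeomorphic to a neighborhood of the union of two round circles in $\R^2$ which cross at two points.

Near any compact subset of $S'\subset\R^2$, the area form of $S'$ agrees with an area form on $\R^2$ of infinite total area. Every such form on $\R^2$ is diffeomorphic to the standard one \cite{greene}. So on a neighborhood of any given compact subset of $S_{1/5}$, there is an area-preserving immersion $j$ into $\R^2$ with the following property:
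\begin{description}
\item{(*)}
If $q\neq q'$ and $j(q)=j(q')$, then one of $q,q'$ is in $Q_1$ and the other is in $Q_2$.
\end{description}

{\em Step 2.\/} We lift one sheet over the other.

Choose $\rho:\R/\Z\to\R$ such that $\rho(q_2)=0$ for $|q_2|\le 1/5$, $\rho(q_2)=13$ for $|q_2|\ge 3/10$, and $|\rho'|\le 150$. Define $\Psi:W\to W$ by
\[
\Psi(q_1,q_2,z,t,p)=\big(q_1+\rho'(q_2)p,\ q_2,\ z,\ t+\rho(q_2),\ p\big).
\]
This is a diffeomorphism, and it is symplectic because
\[
\Psi^*\omega_W-\omega_W=\rho'(q_2)\,(dq_2\wedge dp+dp\wedge dq_2)=0.
\]
The set $\Psi(\B)$ lies over a compact subset of $S_{1/5}$. Indeed, $\Psi$ is the identity where $|q_2|\le 1/5$, and at the other points of $\B$ we have
\[
|q_1+\rho'(q_2)p|\le 1/8+1500\eps<1/5.
\]
Choose $j$ as in Step 1 for this compact set, and put $\Phi=(j\times\op{id})\circ\Psi$. This is a symplectic immersion near $\B$ which preserves $p$ and $\partial_t$. Points of $\Psi(\B)$ over $Q_1$ have $t\in[-6,6]$, while those over $Q_2$ have $t\in[7,19]$. By (*), $\Phi$ is injective on $\B$. Since $\B$ is compact, $\Phi$ is an embedding on a neighborhood of $\B$.
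\end{proof}

\subsection{Insertion}

Let $\Sigma=F^{-1}(0)$ and $U$ be as in Theorem~\ref{thm:main}. Choose a point of $\Sigma\cap U$ which is not on any of the $r$ periodic orbits. Since $dF\neq 0$ there, we can find a Darboux chart centered at this point in which $F=p$. Shrink the chart so that it is contained in $U$ and misses the periodic orbits.

For $\mu>0$ small, the rescaled map $e=\mu\Phi$ embeds a neighborhood of $\B$ into this chart. It satisfies
\[
e^*\omega=\mu^2\omega_W,\qquad e^{-1}(\Sigma)=\{p=0\},\qquad e_*\partial_t=\mu X_F.
\]
Multiplying a symplectic form by a constant does not change characteristic line fields. So we obtain a smooth family of compact hypersurfaces
\[
\Sigma_\lambda=\big(\Sigma\setminus e(\B)\big)\cup e\big(\widehat{Y}_\lambda\cap\B\big),\qquad 0\le\lambda\le 1,
\]
with $\Sigma_0=\Sigma$. The characteristic line field of $\Sigma_\lambda$ is spanned by the smooth vector field $R_\lambda$ which equals $e_*\widehat{V}_\lambda$ in $e(\B)$ and $\mu X_F$ elsewhere.

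\begin{lemma}
\label{lem:insertion}
The periodic orbits of $R_\lambda$ are the $r$ periodic orbits on $\Sigma$ and the images under $e$ of the periodic orbits of $\widehat{V}_\lambda$. In particular, only the former are present when $\lambda<1$.
\end{lemma}

\begin{proof}
The periodic orbits which miss $e(\B)$ are those on $\Sigma$. The periodic orbits contained in $e(\B)$ come from those of $\widehat{V}_\lambda$, all of which lie in $\B$ by Lemma~\ref{lem:plug}(b).

Suppose that $\gamma$ is a periodic orbit of neither kind. Then $\gamma$ is a concatenation of finitely many trajectories of $\mu X_F$ outside $e(\B)$ and passages through $e(\B)$. Each passage begins on the face $t=-6$, so by Lemma~\ref{lem:plug}(a) it runs from a point $e(q,z,-6,0)$ to $e(q,z,6,0)$. The same two points are joined on $\Sigma$ by a trajectory of $\mu X_F=e_*\partial_t$. Replacing each passage by this trajectory produces a closed trajectory of $X_F$ on $\Sigma$ which meets $e(\B)$. This contradicts the choice of the chart.

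The last assertion follows from Lemmas~\ref{lem:suspension}(b) and \ref{lem:plug}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The integer $n_0$ in Lemma~\ref{lem:levels} does not depend on the numbers $\ell_n$. We may therefore carry out the above construction with
\[
\ell_{n_0}=m_1+\cdots+m_{n_0},\qquad \ell_n=m_n\quad\mbox{for $n>n_0$.}
\]
Put $\Sigma'=\Sigma_1$. The family $\Sigma_\lambda$ is constant outside a compact subset of $U$. By isotopy extension, there is a diffeomorphism $\Theta$ of $M$, isotopic to the identity with support in $U$, such that $\Theta(\Sigma)=\Sigma'$.

By Lemmas~\ref{lem:suspension}(c), \ref{lem:plug}(b) and \ref{lem:insertion}, the periodic orbits of $R_1$ are:
\begin{description}
\item{(i)} the $r$ original orbits;
\item{(ii)} two orbits of period $1$;
\item{(iii)} $2(m_1+\cdots+m_{n_0})$ orbits of period $n_0$;
\item{(iv)} $2m_n$ orbits of period $n$, for each $n>n_0$.
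\end{description}
There are finitely many orbits in (i) and (iii), and each of them has a neighborhood meeting no other periodic orbit. For (i) this is because they miss the compact set $e(\B)$, and for (iii) it follows from Lemmas~\ref{lem:suspension}(d) and \ref{lem:plug}(b). Multiplying $R_1$ by a positive function which equals $1$ outside these neighborhoods, we can give these orbits any periods we like without affecting the others. Give the orbits in (i) period $1$, and for each $n\le n_0$ give period $n$ to $2m_n$ of the orbits in (iii). The resulting vector field $R$ has exactly the periodic orbits listed in Theorem~\ref{thm:main}(b).

It remains to show that $R$ is Hamiltonian. The function $F^0=F\circ\Theta^{-1}$ has $\Sigma'$ as its regular zero level. Both $R$ and $X_{F^0}$ span the characteristic line field of $\Sigma'$, so $R=aX_{F^0}$ for a nowhere vanishing function $a$ on $\Sigma'$. Extend $a$ to a function on $M$. We can take the extension to be positive, because $a>0$ on $\Sigma'$: if $\Theta$ is chosen with support in a small neighborhood of $e(\B)$, then $R$ is a positive multiple of $X_F=X_{F^0}$ outside this neighborhood, and every component of $\Sigma'$ has points there. By \eqref{eqn:timechange}, the function $F'=aF^0$ has regular zero level $\Sigma'$, and $X_{F'}=R$ on $\Sigma'$. This proves (a) and (b). \qed

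\end{document}
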